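\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Sym{\operatorname{Sym}}
\def\SO{\operatorname{SO}}
\def\OO{\operatorname{O}}
\def\Mon{\operatorname{Mon}}
\def\Aut{\operatorname{Aut}}
\def\Nef{\operatorname{Nef}}
\def\NS{\operatorname{NS}}
\def\Pic{\operatorname{Pic}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\K}[1]{$K3^{[#1]}$}

\title{Finiteness of Lagrangian Submanifolds of Rank One in Holomorphic Symplectic Varieties}
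\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Sterk's finiteness theorem to holomorphic symplectic varieties of every dimension. Sterk showed that the irreducible curves of bounded self-intersection on a projective $K3$ surface form finitely many linear systems up to automorphisms. On an irreducible holomorphic symplectic variety $X$, the role of curves is played by Lagrangian submanifolds $Z$ to which $H^2(X)$ restricts with rank one. Each has a curve class $\lambda_Z$, which for a Lagrangian plane is the class of a line. We prove that if $b_2(X)\geq5$, then those $Z$ with $(\lambda_Z,\lambda_Z)$ bounded above form finitely many families up to $\Aut(X)$. In particular, a variety of \K{n}-type contains finitely many Lagrangian planes up to automorphisms, extremal or not. An example shows that finiteness fails in rank two.
\end{abstract}

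\maketitle

\section{Introduction}

Throughout, $X$ is a compact K\"ahler irreducible holomorphic symplectic manifold of dimension $2n$, with symplectic form $\sigma$. We call $X$ a \emph{variety} when it is projective. We always assume $b_2(X)\geq5$, which holds in every known example. We write $(\cdot,\cdot)$ for the Beauville--Bogomolov form, set $q(\alpha)=(\alpha,\alpha)$, and use the form to identify $H_2(X,\Q)$ with $H^2(X,\Q)$. Subvarieties are reduced and irreducible. A subvariety is \emph{isotropic} if $\sigma$ vanishes on its smooth locus, and \emph{Lagrangian} if in addition it has dimension $n$.

\subsection{Curves up to automorphisms}
A projective $K3$ surface $S$ can contain infinitely many smooth rational curves, and infinitely many linear systems of a given genus. The automorphism group accounts for this completely.

\begin{theorem}[Sterk \cite{sterk}]\label{sterk}
For every $c$, the classes of irreducible curves $C\subset S$ with $C^2\leq c$ form finitely many orbits under $\Aut(S)$.
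\end{theorem}

The proof has two ingredients. First, $\Aut(S)$ has a rational polyhedral fundamental domain on the ample cone. Second, an irreducible curve is either nef or spans an extremal ray of the cone of curves.

The first ingredient is the Morrison--Kawamata cone conjecture. It holds for holomorphic symplectic varieties by work of Markman--Yoshioka \cite{MY} and Amerik--Verbitsky \cite{AV17,AV20}. It gives finiteness, up to $\Aut(X)$, of projective contractions, of fibrations, and of polarizations of a given degree (for the last, see also \cite{huyfinite}). All of these are statements about nef divisors.

\subsection{Lagrangian subvarieties}
A curve on a $K3$ surface is also a Lagrangian, and in the program of Hassett and Tschinkel \cite{extremal} the counterpart of a smooth rational curve is a Lagrangian plane $\P^n\subset X$. They conjectured that for $X$ of \K{n}-type a line in such a plane has square $-\frac{n+3}{2}$. This was proved for $n=2$ in \cite{moving}, for $n=3$ in \cite{HHT}, for $n=4$ by Bakker and Jorza \cite{BJ}, and for all $n$ by Bakker \cite[Theorem 2]{bakker}. When the line class is primitive, Bakker showed that it is unique up to monodromy, and Oberdieck \cite{oberdieck} computed the class of the plane.

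These results describe a plane up to deformation of $X$. We study instead the set of all planes, and of more general Lagrangians, on a fixed $X$.

\begin{definition}
Let $Z\subset X$ be a Lagrangian subvariety and $\tilde Z$ a resolution. We say that $Z$ has \emph{rank one} if $H^2(X,\Q)\to H^2(\tilde Z,\Q)$ has rank one. In that case there is a unique $\lambda_Z\in H^2(X,\R)$, positive on K\"ahler classes, such that
\[\int_Z\alpha^n=(\lambda_Z,\alpha)^n\qquad\text{for all }\alpha\in H^2(X,\C).\]
\end{definition}

For $n=1$ every curve has rank one, and $\lambda_C=[C]$. For a plane, $\lambda_Z$ is the class of a line. Other examples are smooth fibers of Lagrangian fibrations, and all Lagrangian submanifolds of Picard number one in a variety $X$. By Voisin's theorem \cite{voisin}, a Lagrangian submanifold has rank one exactly when it survives along a hypersurface in the deformation space of $X$, as a curve on a $K3$ surface does. Our main result is the following.

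\begin{theorem}[see Theorem \ref{mainthm}]\label{intromain}
Let $X$ be an irreducible holomorphic symplectic variety with $b_2(X)\geq5$, and let $c\in\R$. The classes of Lagrangian submanifolds $Z\subset X$ of rank one with $q(\lambda_Z)\leq c$ form finitely many orbits under $\Aut(X)$.
\end{theorem}

Subvarieties with a given class are parametrized by a scheme of finite type, so these $Z$ form finitely many algebraic families up to $\Aut(X)$.

\begin{corollary}\label{planes}
A variety $X$ of \K{n}-type contains finitely many Lagrangian planes up to $\Aut(X)$. In particular, the Mukai flops of $X$ in these planes, projective or not, fall into finitely many isomorphism classes.
\end{corollary}

\begin{corollary}\label{fourfolds}
If the variety $X$ is a fourfold, then its smooth Lagrangian surfaces of rank one with a given topological Euler characteristic form finitely many families up to $\Aut(X)$.
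\end{corollary}

To our knowledge these statements are new even for \K{2}-type. They are not formal consequences of the cone conjecture, because Sterk's second ingredient is missing. A priori $\lambda_Z$ is only an effective curve class, and there can be infinitely many $\Aut(X)$-orbits of such classes with a given square. For comparison, a very general quintic threefold has finite automorphism group and contains infinitely many rational curves that can be flopped analytically \cite{katz}.

\subsection{Monodromy}
Let $\Mon(X)$ be the group of operators on $H^*(X,\Z)$ obtained by parallel transport in smooth families. It contains the image of $\Aut(X)$ and is usually far larger. Theorem \ref{intromain} rests on the following comparison of the two groups, in which $Z$ may have arbitrary singularities.

\begin{theorem}[see Theorem \ref{orbitthm}]\label{introorbit}
Let $X$ be as in Theorem \ref{intromain}. Each $\Mon(X)$-orbit in $H^{2n}(X,\Q)$ contains only finitely many $\Aut(X)$-orbits of classes of Lagrangian subvarieties of rank one.
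\end{theorem}

The hypothesis on the rank cannot be dropped, even for smooth surfaces in a fourfold (Proposition \ref{counter}).

\begin{remark}
We use the semiampleness of nef isotropic line bundles (Theorem \ref{syz}). This was known earlier for the four known deformation types, and is proved in general in the recent preprints \cite{EM,openai}. We do not use the classification discussed in \cite{EngMar}. Our bounds are not effective, and we do not determine which classes are represented by Lagrangians.
\end{remark}

\subsection*{Method of Proof and Outline}
The idea is that a Lagrangian of rank one is too large to avoid the exceptional locus of a contraction, but meets it only in the expected dimension. In Section 2 we write $[Z]$ as a polynomial in $\lambda_Z$ with invariant coefficients. This refines the shape of the formulas in \cite{HHT,BJ}, and is essentially the description of atomic classes due to Beckmann \cite{beckmann} and Markman \cite{modular}. In Section 3 we show that $Z$ meets a codimension $k$ component of the exceptional locus of an extremal ray $R$ in a cycle whose degree grows like $|(\lambda_Z,R)|^k$. In Section 4 we deduce that limits of the rays $\R_+\lambda_Z$ are nef, which replaces Sterk's second ingredient, and we prove Theorem \ref{introorbit}. In Section 5 we show that smooth Lagrangians of rank one and bounded square lie in finitely many monodromy orbits. The appendix contains the example in rank two.

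\section{Structure of the class of a Lagrangian}

\subsection{The class $\lambda_Z$}
Let $Z$ have rank one. The image of $H^2(X,\R)$ in $H^2(\tilde Z,\R)$ is spanned by the pullback $\eta$ of a K\"ahler class, which we scale so that $\int\eta^n=1$. Then
\begin{equation}\label{restrict}
\alpha|_{\tilde Z}=(\lambda_Z,\alpha)\,\eta .
\end{equation}
We note three consequences.
\begin{itemize}
\item[(L1)] The hyperplane $\lambda_Z^\perp$ is rational and contains $\sigma$. Hence $\lambda_Z=\tau\ell$, with $\tau>0$ and $\ell\in H^2(X,\Z)$ primitive of type $(1,1)$.
\item[(L2)] The class of any curve in $Z$ is a positive multiple of $\lambda_Z$.
\item[(L3)] If $[Z']=g[Z]$ with $g\in\Mon(X)$, then $\lambda_{Z'}=\pm g\lambda_Z$. So $q(\lambda_Z)$ and $\tau$ are constant on a monodromy orbit. In particular, as $[Z]$ ranges over an orbit, each ray contains at most one of the classes $\lambda_Z$.
\end{itemize}

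\subsection{The Looijenga--Lunts--Verbitsky algebra}
We recall the following from \cite{LL,verbitsky}. Put $H^2=H^2(X,\C)$, and let $L_\alpha$ denote cup product with $\alpha\in H^2$. If $q(\alpha)\neq0$, then $L_\alpha$ and the grading extend to an $\mathfrak{sl}_2$-triple with third member $\Lambda_\alpha$. These operators generate a Lie algebra
\[\mathfrak g\cong\so(\tilde H)=\textstyle\bigwedge^2\tilde H,\qquad \tilde H=\C u\oplus H^2\oplus\C u',\]
where $u,u'$ are isotropic and span a hyperbolic plane orthogonal to $H^2$. Up to scalars, $L_\alpha=\alpha\wedge u'$ and $\Lambda_\alpha=\alpha\wedge u$. For $\beta\in H^2$,
\[L_\alpha u=\alpha,\qquad L_\alpha\beta=(\alpha,\beta)u',\qquad L_\alpha u'=0.\]
The subalgebra $\so(H^2)$ acts on $H^*(X,\C)$ by derivations, and the Hodge decomposition is the eigenspace decomposition of its element $\sigma\wedge\bar\sigma$.

Let $V(j)\subset\Sym^j\tilde H$ be the irreducible representation of harmonic tensors. Let $I_j\subset H^{2n-2j}(X,\C)$ be the part of lowest degree in the $V(j)$-isotypic component of cohomology, that is, the space of all images of $u^j$. Then $I_n=H^0(X,\C)$, and $\so(H^2)$ annihilates each $I_j$. The formulas above give
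\begin{equation}\label{nilpotent}
\xi^{j+1}w=0\qquad\text{for }w\in I_j\text{ and }\xi\in H^2\text{ with }q(\xi)=0 .
\end{equation}

Applying products of the $L_\alpha$ to $u^j$ identifies $\Sym^jH^2$ with the middle graded piece of $V(j)$. For $\lambda\in H^2$, let $h_j(\lambda)\in\Sym^jH^2$ correspond to $j!$ times the harmonic part of $\lambda^j\in\Sym^j\tilde H$. The map $h_j$ is a homogeneous polynomial map of degree $j$ and is $\OO(H^2)$-equivariant. If $q(\xi)=0$, then $h_j(\xi)=\xi^j$.

\begin{proposition}\label{expansion}
Let $Z$ be a Lagrangian subvariety of rank one. Then there are unique $w_j\in I_j$ such that
\[[Z]=\sum_{j=0}^n h_j(\lambda_Z)\,w_j .\]
The number $w_n$ is nonzero and independent of $Z$. As $[Z]$ ranges over a monodromy orbit, the $w_j$ remain bounded.
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_Z$. By \eqref{restrict}, $L_\alpha[Z]=0$ for $\alpha\perp\lambda$. Since $[Z]$ has middle degree, it follows that $\Lambda_\alpha[Z]=0$ when also $q(\alpha)\ne0$. Such $\alpha$ span $\lambda^\perp\subset H^2$, so these operators generate the stabilizer of $\lambda$ in $\so(\tilde H)$.

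An irreducible representation has a nonzero vector killed by this stabilizer only if it is some $V(j)$, and the vector is then a multiple of the harmonic part of $\lambda^j$. For $q(\lambda)\ne0$ this is the branching rule for orthogonal groups. For $q(\lambda)=0$ such a vector is a highest weight vector, of weight $(j,0,\dots,0)$. This gives the expansion and its uniqueness.

Let $\xi$ be isotropic. By \eqref{nilpotent}, $(\lambda,\xi)^n=w_n\int h_n(\lambda)\xi^n$. By equivariance the integral is a constant multiple of $(\lambda,\xi)^n$. This proves the claim about $w_n$.

A monodromy operator $g$ is a ring automorphism and an isometry on $H^2$. It therefore normalizes $\mathfrak g$ and preserves $I_j$, and it replaces $w_j$ by $\pm gw_j$. It remains to bound $gw_j$. Fix a K\"ahler class $\omega$. The identity component of $\SO(H^2(X,\R))$ acts on even cohomology by ring automorphisms, and trivially on $I_j$. Since $g$ preserves the orientation of positive three-spaces \cite{survey}, this component contains an element $g'$ such that $g'g$ fixes $\omega$ and $\sigma$. Then $g'g$ preserves the Hodge and Lefschetz decompositions, and hence the Hodge norm. As $g'gw_j=gw_j$, the classes $gw_j$ and $w_j$ have the same norm.
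\end{proof}

\section{Lagrangians and exceptional loci}

In this section and the next, $X$ is projective and $H$ is an ample class.

\subsection{Base loci}
We begin with a form of Mumford's observation that two-forms are constant along rational curves.

\begin{lemma}\label{rational}
Let $Z\subset X$ be a Lagrangian subvariety and $\Sigma\subset H_2(X,\Z)$ a finite set. If every point of $Z$ lies on a rational curve with class in $\Sigma$, then $Z$ contains such a curve.
\end{lemma}

\begin{proof}
Parametrized rational curves with class in $\Sigma$ form a scheme of finite type. So there are a smooth irreducible variety $T$ and a family $F\colon T\times\P^1\to X$ of such curves for which $T\times\{0\}$ dominates $Z$. Every regular two-form on $T\times\P^1$ comes from $T$, and $F^*\sigma$ vanishes on $T\times\{0\}$. Hence $F^*\sigma=0$. The closure of the image of $F$ is then an isotropic subvariety containing $Z$, so it equals $Z$.
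\end{proof}

\begin{corollary}\label{baselocus}
Let $D$ be a big $\Q$-divisor. The classes $\lambda_Z$ of the rank one Lagrangian subvarieties contained in the stable base locus $\mathbf B(D)$ lie on finitely many rays.
\end{corollary}

\begin{proof}
Since $K_X=0$, every component of $\mathbf B(D)$ is uniruled, by Takayama's theorem \cite{takayama} (see also \cite{BBP}). Thus every point of $\mathbf B(D)$ lies on a rational curve of bounded degree. Apply Lemma \ref{rational} and (L2).
\end{proof}

\subsection{The class of an exceptional component}
Call a curve class $R$ \emph{exceptional} if it spans an extremal ray of the cone of curves that has a projective birational contraction $\pi\colon X\to Y$. Then $q(R)<0$. Fix such an $R$, and a component $W$ of the exceptional locus of $\pi$, of codimension $k$. We use three known facts.
\begin{itemize}
\item[(E1)] The general fiber of $W\to\pi(W)$ has dimension $k$. So $\dim\pi(W)=2n-2k$ and $1\le k\le n$ \cite{wierzba,namikawa}.
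\item[(E2)] If $V,V'\subset X$ are subvarieties with $\pi(V)=\pi(V')$ and $V$ is isotropic, then so is $V'$. Indeed, $\sigma$ comes from a reflexive form on the klt variety $Y$, and such forms pull back functorially along all morphisms of klt varieties \cite{kebekus}; see also \cite{kaledin}.
\item[(E3)] $\pi^*H^2(Y,\C)=R^\perp$ \cite[12.1.3]{KM}.
\end{itemize}

\begin{lemma}\label{fujiki}
Let $0\le j\le n$ and $m=j+k-n$. There is a linear form $\kappa_j$ on $I_j$ such that
\[\int_W w\,\alpha^{n-k+j}=\kappa_j(w)\,(\alpha,R)^m\,q(\alpha)^{n-k}\qquad\text{for all }w\in I_j,\ \alpha\in H^2,\]
where the right side is read as zero if $m<0$. Moreover $\kappa_n(1)\ne0$.
\end{lemma}

\begin{proof}
The left side is a homogeneous polynomial $p(\alpha)$ of degree $2(n-k)+m$. By \eqref{nilpotent}, it vanishes to order at least $n-k$ at every isotropic vector. So $q^{n-k}$ divides $p$, and $p=0$ if $m<0$.

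By (E1) and (E3), $\alpha^{2n-2k+1}$ restricts to zero on $W$ for every $\alpha\in R^\perp$. So for $m\geq0$, the polynomial $p$ vanishes along $R^\perp$ to order at least $(n-k+j)-(2n-2k)=m$. The two factors are coprime, and their degrees add up to $\deg p$. Finally, $\kappa_n(1)\neq0$ because $W$ has positive degree.
\end{proof}

\subsection{Intersection with a Lagrangian}
For $Z$ of rank one, put $\mu_W(Z)=\int_{\tilde Z}[W]\,\eta^{n-k}$. By \eqref{restrict},
\begin{equation}\label{mu}
\int_X[W][Z]\,\alpha^{n-k}=\mu_W(Z)\,(\lambda_Z,\alpha)^{n-k}\qquad\text{for all }\alpha\in H^2 .
\end{equation}

\begin{proposition}\label{growth}
Let $O$ be a monodromy orbit. There are constants $\epsilon,C>0$ with the following property. If $Z$ is a rank one Lagrangian subvariety with $[Z]\in O$ and $\lambda_Z\notin\R R$, then $\dim (Z\cap W)\le n-k$ and
\[\mu_W(Z)\ \geq\ \epsilon\,|(\lambda_Z,R)|^k-C .\]
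\end{proposition}

\begin{proof}
Let $V$ be a component of $Z\cap W$. It is isotropic, and by (L2) the map $\pi$ is finite on it. All fibers of $W\to\pi(W)$ have dimension at least $k$. So some subvariety of $W$ of dimension at least $\dim V+k$ maps onto $\pi(V)$. This subvariety is isotropic by (E2), whence $\dim V\le n-k$. Thus $Z$ and $W$ meet properly, and \eqref{mu} with $\alpha=H$ gives $\mu_W(Z)\geq0$.

For $j\ge n-k$, let $\Phi_j$ be the linear form on $\Sym^{n-k+j}H^2$ whose value on $\alpha^{n-k+j}$ is $(\alpha,R)^{j+k-n}q(\alpha)^{n-k}$. By Proposition \ref{expansion} and Lemma \ref{fujiki},
\begin{equation}\label{sum}
\int_X[W][Z]\,\alpha^{n-k}=\sum_{j=n-k}^n\kappa_j(w_j)\,\Phi_j\big(h_j(\lambda_Z)\alpha^{n-k}\big).
\end{equation}
The function $\Phi_j(h_j(\lambda)\alpha^{n-k})$ of $(\lambda,\alpha)$ has bidegree $(j,n-k)$ and is invariant under $\OO(R^\perp)$. It is therefore a polynomial in the pairings among $\lambda$, $\alpha$ and $R$. When $\alpha$ is isotropic and orthogonal to $R$, it reduces to
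\[(\lambda,\alpha)^{n-k}\,\phi_j\big(x,q(\lambda)\big),\qquad x=(\lambda,R),\]
where $\phi_j$ is a polynomial of degree at most $j+k-n$ in $x$.

The coefficient of $x^k$ in $\phi_n$ is a nonzero constant. To see this, take $\lambda$ isotropic as well. Then $h_n(\lambda)=\lambda^n$, and
\[\Phi_n\big((s\lambda+t\alpha)^{2n-k}\big)=2^{n-k}s^nt^{n-k}x^k(\lambda,\alpha)^{n-k}.\]

Isotropic vectors span $R^\perp$, and $\lambda_Z\notin\R R$. So we may choose an isotropic $\alpha\in R^\perp$ with $(\lambda_Z,\alpha)\neq0$. Comparing \eqref{mu} and \eqref{sum} gives
\[\mu_W(Z)=\sum_{j=n-k}^n\kappa_j(w_j)\,\phi_j\big((\lambda_Z,R),q(\lambda_Z)\big).\]
By Proposition \ref{expansion} and (L3), this is a polynomial of degree $k$ in $(\lambda_Z,R)$ whose leading coefficient is fixed and nonzero, and whose other coefficients are bounded on $O$. Since $\mu_W(Z)\geq0$, the estimate follows.
\end{proof}

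We now bound $\mu_W(Z)$ from above. Fix $r>0$ such that $T_X(rH)$ and $\mathcal I_W(rH)$ are globally generated.

\begin{lemma}\label{upper}
Let $Z$ be a rank one Lagrangian subvariety with $\lambda_Z\notin\R R$. Let $\Delta$ be an effective $\Q$-divisor whose support does not contain $Z$. Then
\[(\Delta,\lambda_Z)\,(rH,\lambda_Z)^{k-1}\ \geq\ \frac{-(\Delta,R)}{(rH,R)}\,\mu_W(Z).\]
\end{lemma}

\begin{proof}
We may assume that $\Delta$ is integral. Let $\nu$ be its multiplicity at a general point of $W$. The $\nu$-jet of its equation is a nonzero section of $\Sym^\nu\Omega_X(\Delta)|_W$. Since $\Omega_X$ is a subbundle of a sum of copies of $\mathcal O(rH)$, the line bundle $\mathcal O_W(\Delta+\nu rH)$ has a nonzero section. Contracted curves cover $W$, so
\[(\Delta,R)+\nu\,(rH,R)\geq0 .\]

Let $H_1,\dots,H_{k-1}$ be general members of $|\mathcal I_W(rH)|$. This system has base locus $W$, and $\dim(Z\cap W)\le n-k$. Hence $\Delta\cap H_1\cap\dots\cap H_{k-1}$ has pure codimension $k$ and meets $Z$ in dimension at most $n-k$. The cycle $\Delta\cdot H_1\cdots H_{k-1}-\nu W$ is therefore effective and meets $Z$ properly. Intersecting it with $Z\cdot H^{n-k}$ gives
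\[(\Delta,\lambda_Z)(rH,\lambda_Z)^{k-1}\geq\nu\,\mu_W(Z).\]
As $\mu_W(Z)\ge0$, the two inequalities prove the lemma.
\end{proof}

\section{Finiteness in a monodromy orbit}

We need two results about divisors. Choose the ample class $H$ with trivial stabilizer in the image of $\Aut(X)$ in $\OO(\NS(X))$.

\begin{theorem}[\cite{AV17,AV20,MY}; for this form, \cite{looijenga} and {\cite[Lemma 2.2]{totaro}}]\label{cone}
The Dirichlet domain
\[\Pi=\{y\in\Nef(X)\mid (y,gH)\geq(y,H)\text{ for all }g\in\Aut(X)\}\]
is a rational polyhedral cone.
\end{theorem}

The class $H$ lies in the interior of $\Pi$. Near any class of positive square, $\Pi$ is cut out by finitely many of the displayed inequalities and finitely many inequalities $(y,R)\geq0$ with $R$ exceptional. So the inward normal of a facet of $\Pi$ is of one of three kinds:
\begin{itemize}
\item[(F1)] $gH-H$, for some $g\in\Aut(X)$;
\item[(F2)] an exceptional class $R$;
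\item[(F3)] a nef isotropic class spanning the facet, which occurs only in Picard number two.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.2]{EM}, \cite{openai}}]\label{syz}
Let $f$ be a nonzero nef integral class with $q(f)=0$ on an irreducible holomorphic symplectic manifold $X$, not necessarily projective. Then a positive multiple of $f$ is the pullback of an ample class under a Lagrangian fibration $\varphi\colon X\to B$.
\end{theorem}

All fibers of $\varphi$ have pure dimension $n$ \cite{matsushita}.

\begin{theorem}\label{orbitthm}
Let $O\subset H^{2n}(X,\Q)$ be a monodromy orbit. The classes in $O$ of rank one Lagrangian subvarieties of $X$ form finitely many $\Aut(X)$-orbits.
\end{theorem}

\begin{proof}
Suppose that $Z_1,Z_2,\dots$ represent distinct orbits, and put $\lambda_i=\lambda_{Z_i}$ and $d_i=(\lambda_i,H)$. The degree of $Z_i$ is the positive integer $d_i^n$. We choose $Z_i$ of least degree in its orbit, so that
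\begin{equation}\label{reduced}
(\lambda_i,gH-H)\geq0\qquad\text{for all }g\in\Aut(X).
\end{equation}
Subvarieties of bounded degree have finitely many classes, so $d_i\to\infty$. The square $q(\lambda_i)$ is constant, and $\NS(X)$ is hyperbolic. After passing to a subsequence, we therefore have
\[\lambda_i/d_i\to\xi,\qquad q(\xi)=0,\qquad(\xi,H)=1 .\]

\emph{Step 1: $\xi$ is nef.} Suppose not. Consider rational classes $D$ close to $\xi$ such that $D-\xi$ is ample. They lie in the positive cone, so they are big \cite{huybrechts}, and they are not nef. Apply the cone and contraction theorems to a klt pair whose boundary is a small effective multiple of one such $D$. This gives an exceptional class $R$ with $(D,R)<0$, and hence $(\xi,R)<0$. Fix $R$ and a component $W$ of its exceptional locus, and let $k,r,\epsilon$ be as in Section 3.

Now let $D$ be any class as above with $(D,R)<0$. By (L3) and Corollary \ref{baselocus}, for large $i$ we have $\lambda_i\notin\R R$ and $Z_i\not\subset\mathbf B(D)$. Lemma \ref{upper} then applies to $Z_i$ and some effective $\Delta\sim_\Q D$. Combine it with Proposition \ref{growth}, divide by $d_i^k$, and let $i\to\infty$:
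\[r^{k-1}(D,\xi)\ \geq\ \frac{-(D,R)}{(rH,R)}\,\epsilon\,|(\xi,R)|^k .\]
As $D\to\xi$, the left side tends to $0$ and the right side tends to a positive number. This is a contradiction.

\emph{Step 2: $\xi$ defines a fibration.} By Step 1 and \eqref{reduced}, $\xi\in\Pi$. An isotropic ray is extremal in the closed positive cone, and hence in $\Pi$. By Theorem \ref{cone}, $\xi$ is a positive multiple of an integral class $f$. Let $\varphi\colon X\to B$ be the fibration of Theorem \ref{syz}, and put $b_i=(\lambda_i,f)\geq 0$. Note that
\begin{equation}\label{small}
b_i/d_i\to(\xi,f)=0 .
\end{equation}
If $b_i=0$, then $Z_i$ is a component of a fiber of $\varphi$, and such components have bounded degree. So we may assume $b_i>0$ for all $i$. Then $b_i\geq1$, because $b_i^n=\int_{Z_i}f^n$ is an integer. By (L2), $\varphi$ is finite on $Z_i$.

\emph{Step 3: if $R$ is exceptional and $(f,R)=0$, then $(\lambda_i,R)=O(b_i)$.} Let $W$ be a component of the exceptional locus of $R$, of codimension $k$. By Lemma \ref{fujiki} with $j=n$, the polynomial $\int_W(sf+H)^{2n-k}$ has degree $n-k$ in $s$. Hence $\dim\varphi(W)=n-k$.

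Choose $k$ divisors on $B$ that contain $\varphi(W)$, meet in pure dimension $n-k$, and pull back to the class $af$ for some $a>0$. Since $\varphi$ is equidimensional, their preimages intersect in an effective cycle $\Theta$ of class $(af)^k$ that has $W$ as a component. Since $\varphi$ is finite on $Z_i$, the cycle $\Theta$ meets $Z_i$ properly. Intersecting $\Theta-W$ with $Z_i\cdot H^{n-k}$ gives
\[\mu_W(Z_i)\leq(ab_i)^k .\]
We have $\lambda_i\notin\R R$, because $b_i>0$. The claim now follows from Proposition \ref{growth} and $b_i\geq1$.

\emph{Step 4: conclusion.} Let $\nu$ be the inward normal of a facet of $\Pi$ containing $f$. Then $(\lambda_i,\nu)\geq-Cb_i$ for some $C$ independent of $i$. This follows from \eqref{reduced} in case (F1), from Step 3 in case (F2), and from $b_i>0$ in case (F3).

These facets cut out the cone $\Pi+\R f$, and $(H,\nu)>0$ for each of them. So there is a constant $C'$ such that $\lambda_i+C'b_iH\in\Pi+\R f$ for all $i$. The cone $\Pi$ is generated by $f$ and finitely many nef classes $y_1,\dots,y_p$ not proportional to $f$, and $(y_l,f)>0$ by the Hodge index theorem. Write
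\[\lambda_i+C'b_iH=a_if+\sum_l c_{il}\,y_l,\qquad a_i\in\R,\quad c_{il}\geq0 .\]
Pairing with $f$ shows that $c_{il}=O(b_i)$. Thus $\lambda_i=a_if+z_i$, where $z_i=O(b_i)$ and $(z_i,f)=b_i$. Now
\[q(\lambda_i)=2a_ib_i+q(z_i)\]
is constant and $b_i\geq1$, so $a_i=O(b_i)$. Hence $d_i=O(b_i)$, contradicting \eqref{small}.
\end{proof}

\section{Lagrangian submanifolds in $X$}

\subsection{Marked moduli}
Put $\Lambda=H^2(X,\Z)$, and let $\M$ be the component of the moduli space of marked manifolds that contains $X$. Parallel transport canonically identifies the sets of monodromy orbits on all members of $\M$. We use the following facts.
\begin{itemize}
\item[(M1)] The period map of $\M$ is a surjective local isomorphism, and the image of $\Mon(X)$ has finite index in $\OO(\Lambda)$ \cite{huybrechts,torelli}.
\item[(M2)] There is a set of primitive classes of negative square in $\Lambda$, the \emph{MBM classes}, with the following property. At each period, the hyperplanes orthogonal to the MBM classes of type $(1,1)$ divide the positive cone into chambers. Taking the K\"ahler cone is a bijection from the points of $\M$ over that period to these chambers \cite{survey,AV15}.
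\item[(M3)] The squares of MBM classes are bounded \cite{AV17,AV20}. In particular, the hyperplanes in (M2) are locally finite.
\end{itemize}

For a primitive class $\ell\in\Lambda$, let $\M_\ell\subset\M$ be the locus where $\ell$ has type $(1,1)$ and is positive on some K\"ahler class. The next lemma is standard (compare \cite{survey}).

\begin{lemma}\label{connected}
$\M_\ell$ is connected.
\end{lemma}

\begin{proof}
Let $\Omega_\ell$ be the set of periods orthogonal to $\ell$ at which $\ell$ is positive somewhere on the positive cone. If $q(\ell)<0$, this is the space of all oriented positive planes in $\ell^\perp$, which is connected. If $q(\ell)\geq0$, that space has two components, and $\Omega_\ell$ is one of them.

By (M1) and (M2), the map $\M_\ell\to\Omega_\ell$ is open and surjective. It is injective over the dense set of periods with Picard lattice $\Z\ell$. If $\M_\ell$ were a disjoint union of two nonempty open sets, their images would meet in a nonempty open set, and so in such a period. This is impossible.
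\end{proof}

\subsection{Monodromy orbits of Lagrangian submanifolds}

\begin{proposition}\label{finitemon}
Let $c\in\R$. Consider all rank one Lagrangian submanifolds $Z$ with $q(\lambda_Z)\le c$, in all members of $\M$. Their classes lie in finitely many monodromy orbits.
\end{proposition}

\begin{proof}
Write $\lambda_Z=\tau\ell$ as in (L1). By Voisin's theorem \cite{voisin}, $Z$ deforms over an open subset of $\M_\ell$.

\emph{Step 1: reduction to one $\ell$.} Let $\delta$ be the absolute value of the discriminant of $\Lambda$. There is an $\alpha\in\Lambda$ with $0<(\ell,\alpha)\leq\delta$. Since $\int_Z\alpha^n$ is a positive integer, $\tau\geq1/\delta$. So $q(\ell)$ is bounded above.

Suppose $q(\ell)<0$, and deform so that the Picard lattice is $\Z\ell$. The deformed $Z$ is projective, because its K\"ahler class $\eta$ is proportional to a rational class. It therefore contains a curve, whose class is a multiple of $\ell$. Thus the K\"ahler cone is smaller than the positive cone, and $\ell$ is MBM. By (M3), $q(\ell)$ is bounded below.

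Primitive vectors of bounded square form finitely many orbits under $\OO(\Lambda)$, and so under $\Mon(X)$. After changing markings, we may fix $\ell$.

\emph{Step 2: reduction to one manifold.} Let $O$ be the orbit of $[Z]$. Let $U_O\subset\M_\ell$ be the set of manifolds that contain a subvariety with class in $O$. Over a small ball in $\M_\ell$, the relative space of effective cycles in a fixed class is proper \cite{fujiki}, and the reduced irreducible cycles form a Zariski open subset of it. Hence, in such a ball, either $U_O$ or its complement lies in a countable union of proper analytic subsets.

By Lemma \ref{connected}, the same alternative holds in every ball. As $U_O$ contains an open set, it contains the very general point of every ball. There are only countably many orbits. So a very general point $X_0$ of any chosen ball lies in $U_O$ for all the orbits $O$ under consideration, and has $\Pic X_0=\Z\ell$.

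Let $Z_0\subset X_0$ be a subvariety with class in such an $O$. Then $\int_{Z_0}\alpha^n=(\lambda_0,\alpha)^n$, where $\lambda_0$ is a parallel transport of $\lambda_Z$. Taking $\alpha$ to be the symplectic form shows that $\lambda_0$ has type $(1,1)$. It is proportional to a rational class, so $\lambda_0\in\R\ell$. It suffices to show that these $Z_0$ have finitely many classes.

\emph{Step 3: the case $q(\ell)>0$.} Here $\ell$ is ample on $X_0$. The degree of $Z_0$ is $|(\lambda_0,\ell)|^n\leq(c\,q(\ell))^{n/2}$, and we are done.

\emph{Step 4: the case $q(\ell)\le0$.} We claim that, for a suitable ball, there is a holomorphic map $\pi\colon X_0\to Y_0$ to a compact K\"ahler space with two properties: its fibers have dimension at most $n$, and the pullback $N$ of some K\"ahler class is orthogonal to $\ell$.

If $q(\ell)=0$, then $\ell$ is nef on $X_0$ by (M2), and Theorem \ref{syz} provides $\pi$. If $q(\ell)<0$, choose a period whose Picard lattice is hyperbolic of rank two and contains $\ell$. Take the class in this lattice that lies in the positive cone and generates the orthogonal complement of $\ell$. By (M2) and (M3), there is a chamber adjacent to this class on which $\ell$ is positive. It gives a projective $X_1\in\M_\ell$ on which a multiple of $\ell$ is exceptional. The contraction deforms locally trivially over a neighborhood of $X_1$ in $\M_\ell$ \cite[Proposition 4.5]{BL}, and its target remains K\"ahler \cite{namikawa2}. Its fibers have dimension at most $n$ by (E2). We take $X_0$ in this neighborhood, which proves the claim.

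For a K\"ahler class $\omega$ on $X_0$, we now have
\[\int_{Z_0}N\omega^{n-1}=(\lambda_0,N)(\lambda_0,\omega)^{n-1}=0 .\]
So $\pi(Z_0)$ is a point, and $Z_0$ is a component of a fiber of $\pi$. The components of the fibers of $\pi$ have finitely many classes.
\end{proof}

In particular, within one deformation type the squares $q(\lambda_Z)$ of rank one Lagrangian submanifolds form a discrete set that is bounded below. The main result now follows.

\begin{theorem}\label{mainthm}
Let $X$ be an irreducible holomorphic symplectic variety with $b_2(X)\geq5$, and let $c\in\R$. The classes of rank one Lagrangian submanifolds $Z\subset X$ with $q(\lambda_Z)\leq c$ form finitely many $\Aut(X)$-orbits.
\end{theorem}

\begin{proof}
Apply Theorem \ref{orbitthm} to each of the finitely many orbits of Proposition \ref{finitemon}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{planes}]
For a plane $Z$ we have $q(\lambda_Z)=-\frac{n+3}2$ by \cite[Theorem 2]{bakker}. So planes have finitely many classes up to $\Aut(X)$. A plane is rigid, since its normal bundle $\Omega_{\P^n}$ has no sections. Hence each class contains finitely many planes.
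\end{proof}

\begin{proof}[Proof of Corollary \ref{fourfolds}]
For $n=2$ we have $I_1=0$, since $H^2$ has no $\so(H^2)$-invariants. So $[Z]=w_2h_2(\lambda_Z)+w_0$. The class $w_0$ is real, of type $(2,2)$, and killed by cup product with $H^2$. The Hodge--Riemann relations give $\int w_0^2\geq0$.

By equivariance, $\int h_2(\lambda)^2=\gamma\,q(\lambda)^2$ for a constant $\gamma$. If $\lambda\neq0$ is a real primitive $(1,1)$-class, then $h_2(\lambda)$ is a nonzero real primitive $(2,2)$-class, so $\gamma>0$. The normal bundle of $Z$ is $\Omega_Z$, and therefore
\[\chi_{\mathrm{top}}(Z)=\int[Z]^2\geq\gamma\,w_2^2\,q(\lambda_Z)^2 .\]
Thus $q(\lambda_Z)$ is bounded, and Theorem \ref{mainthm} applies.
\end{proof}

\section{Appendix: An example in rank two}

\begin{proposition}\label{counter}
There is a variety $X$ of \K{2}-type containing smooth Lagrangian surfaces $Z_j$, $j\in\Z$, that are isomorphic to one another and have $b_2=2$, and whose classes lie in one monodromy orbit but in infinitely many $\Aut(X)$-orbits.
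\end{proposition}

\begin{proof}
For \K{2}-type, $\Lambda=U^3\oplus E_8(-1)^2\oplus\langle-2\rangle$. The MBM classes are those of square $-2$, and those of square $-10$ and divisibility two. The first kind cut out the movable cone, and the second kind give Mukai flops of planes. Every isometry preserving the orientation of positive three-spaces is a monodromy operator, and a Hodge monodromy operator preserving the movable cone is induced by a birational map \cite{moving,survey,BHT,WW}.

Choose a primitive class $a\in U\oplus\langle-2\rangle$ of square $6$ and divisibility two. In the other two copies of $U$, choose primitive classes $b$ and $e$ of squares $-4$ and $-2$. Put $N=\langle a,b\rangle$ and $M=N\oplus\Z e$. A class $xa+yb+ze$ has even divisibility exactly when $y$ and $z$ are even. The form $6x^2-4y^2$ is anisotropic over $\Q$, and reduction modulo $3$ shows that it does not represent $-2$.

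A wall crosses $e^\perp$ inside the positive cone of $M$ only if the $N$-component of its class has negative square. By the preceding remarks, these walls are exactly those given by classes in $N$ of square $-10$ and divisibility two. The class $a+2b$ is one of them.

Choose $X$ with $\NS(X)=M$ whose nef cone has a facet on $e^\perp$, with $e$ positive on the ample cone. This facet gives a contraction $\pi$ of a prime divisor $E$, of class a multiple of $e$, onto a surface. Let $\rho$ be an isometry of $\Lambda$ of infinite order that fixes $N^\perp$ pointwise and preserves the positive cone of $N$. The walls of the classes $\rho^j(a+2b)$ cut $e^\perp$, so our facet is spanned by two classes of positive square. Hence the stabilizer of $e$ in $\Aut(X)$ acts on $M$ through a finite group.

No wall of square $-2$ crosses $e^\perp$. So $\rho$ preserves the movable cone, and it is induced by a birational map $\psi$ of $X$. Following a path close to $e^\perp$, we factor $\psi$ into Mukai flops of planes whose line classes lie in $N_\Q$. On every intermediate model, $E$ is covered by rational curves with class proportional to $e$. By Lemma \ref{rational}, no flopped plane lies in $E$. Since $E$ has degree zero on its lines, each flopped plane is disjoint from $E$. Thus $\psi$ is an isomorphism near $E$ and maps $E$ to itself. The monodromy operator attached to $\psi$ is its graph plus cycles supported over the flopped planes \cite{huybrechts}. It therefore sends $[Z]$ to $[\psi(Z)]$ for every surface $Z\subset E$.

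Away from finitely many points of $\pi(E)$, the fibers of $E$ are all of type $A_1$ or all of type $A_2$ \cite{wierzba}. In type $A_2$, a fiber component would have degree $-1$ against $E$. But $e$ has divisibility one, so this component has class in $\Z e$ and its degree is even. So the type is $A_1$. For a general very ample curve $C\subset\pi(E)$, the preimage $Z=\pi^{-1}(C)$ is then a smooth $\P^1$-bundle over $C$. It has no holomorphic two-forms, so it is Lagrangian. Put $Z_j=\psi^j(Z)$.

The quadratic form $\int_Z\alpha^2$ on $M$ vanishes on $e^\perp$. So it equals $(e,\alpha)(\beta,\alpha)$ for some $\beta\in M_\Q$. We have $\beta\notin\Q e$, because the pullback of an ample class under $\pi$ is nonzero on $Z$. The class $[Z_j]$ thus determines the unordered pair of lines $\{\Q e,\Q\rho^j\beta\}$. These pairs are distinct, since $\rho$ has no rational eigenvector in $N$.

The automorphisms that carry a given such pair to another such pair lie in at most two cosets of the stabilizer of $e$. That stabilizer acts on $M$ through a finite group. So each $\Aut(X)$-orbit contains only finitely many of the classes $[Z_j]$.
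\end{proof}

\begin{thebibliography}{EMar26}

\bibitem[AV15]{AV15} E. Amerik and M. Verbitsky, \emph{Rational curves on hyperk\"ahler manifolds}, Int. Math. Res. Not. (2015).
\bibitem[AV17]{AV17} E. Amerik and M. Verbitsky, \emph{Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem[AV20]{AV20} E. Amerik and M. Verbitsky, \emph{Collections of orbits of hyperplane type in homogeneous spaces, homogeneous dynamics, and hyperk\"ahler geometry}, Int. Math. Res. Not. (2020).
\bibitem[Bak17]{bakker} B. Bakker, \emph{A classification of Lagrangian planes in holomorphic symplectic varieties}, J. Inst. Math. Jussieu 16 (2017); arXiv:1310.6341.
\bibitem[BJ14]{BJ} B. Bakker and A. Jorza, \emph{Lagrangian $4$-planes in holomorphic symplectic varieties of \K{4}-type}, Cent. Eur. J. Math. 12 (2014).
\bibitem[BL21]{BL} B. Bakker and C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).
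\bibitem[BHT15]{BHT} A. Bayer, B. Hassett and Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[Bec25]{beckmann} T. Beckmann, \emph{Atomic objects on hyper-K\"ahler manifolds}, J. Algebraic Geom. 34 (2025).
\bibitem[BBP13]{BBP} S. Boucksom, A. Broustet and G. Pacienza, \emph{Uniruledness of stable base loci of adjoint linear systems via Mori theory}, Math. Z. 275 (2013).
\bibitem[EMar26]{EngMar} P. Engel and L. Marquand, \emph{Classification of hyperk\"ahler manifolds}, in Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.
\bibitem[EM26]{EM} P. Engel and M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.
\bibitem[Fuj78]{fujiki} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. 14 (1978).
\bibitem[HHT12]{HHT} D. Harvey, B. Hassett and Y. Tschinkel, \emph{Characterizing projective spaces on deformations of Hilbert schemes of K3 surfaces}, Comm. Pure Appl. Math. 65 (2012).
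\bibitem[HT09]{moving} B. Hassett and Y. Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. 19 (2009).
\bibitem[HT10]{extremal} B. Hassett and Y. Tschinkel, \emph{Intersection numbers of extremal rays on holomorphic symplectic varieties}, Asian J. Math. 14 (2010).
\bibitem[Huy99]{huybrechts} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. 135 (1999); erratum, 152 (2003).
\bibitem[Huy18]{huyfinite} D. Huybrechts, \emph{Finiteness of polarized K3 surfaces and hyperk\"ahler manifolds}, arXiv:1801.07040.
\bibitem[Kal06]{kaledin} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[Kat86]{katz} S. Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. 60 (1986).
\bibitem[Keb13]{kebekus} S. Kebekus, \emph{Pull-back morphisms for reflexive differential forms}, Adv. Math. 245 (2013).
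\bibitem[KM92]{KM} J. Koll\'ar and S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[Loo14]{looijenga} E. Looijenga, \emph{Discrete automorphism groups of convex cones of finite type}, Compos. Math. 150 (2014).
\bibitem[LL97]{LL} E. Looijenga and V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).
\bibitem[Mar11]{survey} E. Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in Complex and Differential Geometry, Springer, 2011.
\bibitem[Mar24]{modular} E. Markman, \emph{Stable vector bundles on a hyper-K\"ahler manifold with a rank $1$ obstruction map are modular}, Kyoto J. Math. 64 (2024).
\bibitem[MY15]{MY} E. Markman and K. Yoshioka, \emph{A proof of the Kawamata--Morrison cone conjecture for holomorphic symplectic varieties of \K{n} or generalized Kummer deformation type}, Int. Math. Res. Not. (2015).
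\bibitem[Mat00]{matsushita} D. Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).
\bibitem[Nam01a]{namikawa} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).
\bibitem[Nam01b]{namikawa2} Y. Namikawa, \emph{Extension of $2$-forms and symplectic varieties}, J. Reine Angew. Math. 539 (2001).
\bibitem[Obe22]{oberdieck} G. Oberdieck, \emph{Lagrangian planes in hyperk\"ahler varieties of \K{n}-type}, preprint, 2022.
\bibitem[Ope26]{openai} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 2026.
\bibitem[Ste85]{sterk} H. Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. 189 (1985).
\bibitem[Tak08]{takayama} S. Takayama, \emph{On the uniruledness of stable base loci}, J. Differential Geom. 78 (2008).
\bibitem[Tot10]{totaro} B. Totaro, \emph{The cone conjecture for Calabi--Yau pairs in dimension $2$}, Duke Math. J. 154 (2010).
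\bibitem[Ver96]{verbitsky} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).
\bibitem[Ver13]{torelli} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. 162 (2013); errata, 169 (2020).
\bibitem[Voi92]{voisin} C. Voisin, \emph{Sur la stabilit\'e des sous-vari\'et\'es lagrangiennes des vari\'et\'es symplectiques holomorphes}, in Complex Projective Geometry, Cambridge Univ. Press, 1992.
\bibitem[Wie03]{wierzba} J. Wierzba, \emph{Contractions of symplectic varieties}, J. Algebraic Geom. 12 (2003).
\bibitem[WW03]{WW} J. Wierzba and J. Wi\'sniewski, \emph{Small contractions of symplectic $4$-folds}, Duke Math. J. 120 (2003).

\end{thebibliography}
\end{document}
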